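\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\newtheorem{coromain}[theomain]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}

\title{Physical measures in rough dynamics: Weierstrass maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

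\begin{abstract}
Kloeckner and Mihalache asked what happens when the Weierstrass function $\sum a^n\cos(2\pi b^nx)$, $1/b<a<1$, is iterated. We describe the statistics of almost every orbit. The map has finitely many physical measures; they are absolutely continuous and exponentially mixing up to a finite period, and their basins cover almost every point. This holds for every $a$, for every algebraic $b$, and for all real $b$ outside a set of Hausdorff dimension zero.

The same is true, in any dimension, for the sum of an arbitrary bounded Lipschitz map and an arbitrarily small Weierstrass term. The reason is that the transfer operator is compact.

Finally, the physical measures have infinite entropy, and they realize the metric mean dimension.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most of what we know about the statistics of orbits is obtained by differentiating: the basic tools are Lyapunov exponents, Jacobians and distortion bounds. None of them is available for a nowhere differentiable map. Kloeckner and Mihalache \cite{KM} have proposed to study such rough maps, and they name the iteration of the Weierstrass function as the question from which their work started. For their zipper maps, they ask whether there is a natural invariant measure, how many physical measures there are, and what could replace the measure of maximal entropy. We take up these questions for the Weierstrass function itself. It turns out that roughness acts on densities as noise would, although the map is explicit and deterministic.

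\subsection{Weierstrass maps}

Let $b>1$ and $a\in(1/b,1)$, and let $(\varphi_n)$ be any real sequence. The function
\[W(x)=\sum_{n\ge0}a^n\cos 2\pi(b^nx+\varphi_n)\]
is bounded, and H\"older with exponent
\[H=\frac{\log(1/a)}{\log b}\in(0,1).\]
We regard it as a map from $\R$ to itself; one may equally restrict it to the closure of its range.

The \emph{basin} of a probability measure $\mu$ under a map $T$ is the set of points $x$ such that $\frac1n\sum_{i<n}\delta_{T^ix}\to\mu$ weakly. The measure is \emph{physical} if its basin has positive Lebesgue measure.

We need a mild arithmetic condition. Say that $b$ has \emph{finite type} if there is $A\ge1$ such that, for all integers $L\ge2$, every integer polynomial $P$ of degree at most $L$ with coefficients bounded by $e^L$ satisfies
\[P(b)=0\quad\text{or}\quad |P(b)|\ge\exp(-L^A).\]
All algebraic numbers, in particular all integers, have finite type by Liouville's inequality. The numbers that do not have finite type form a set of Hausdorff dimension zero. Indeed each of them lies, for infinitely many $L$, within $\exp(-L^3)$ of one of the $\exp(O(L^2))$ roots of these polynomials.

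\subsection{Main results}

In the four statements below $b$ has finite type, while $a\in(1/b,1)$ and the phases $\varphi_n$ are arbitrary.

\begin{theomain}\label{t:W}
The map $T=W$ has the following properties.
\begin{enumerate}
\item It has finitely many physical measures. They are ergodic and absolutely continuous, and the union of their basins has full Lebesgue measure.
\item There are $q\ge1$ and $\vartheta<1$ such that each physical measure is the average of finitely many $T^q$-invariant probability measures $m$, cyclically permuted by $T$, which satisfy
\[\Big|\int u\cdot v\circ T^{qn}\,dm-\int u\,dm\int v\,dm\Big|\le C_s\,\vartheta^n\|u\|_{C^s}\|v\|_\infty\]
for all $s\in(0,1]$, all $s$-H\"older $u$ and all bounded measurable $v$.
\item Let $m_\ve$ be stationary for the Markov chain $x\mapsto T(x)+\ve y$, where $y$ has a fixed density supported in the unit ball. As $\ve\to0$, the total variation distance from $m_\ve$ to the convex hull of the physical measures tends to $0$.
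\end{enumerate}
\end{theomain}

There is no exceptional value of $a$. By contrast, the quadratic family contains maps without a physical measure \cite{HK}, and a Baire-generic continuous map has none \cite{AA}. Theorem \ref{t:W} is a special case of the following one, in which the Weierstrass function is only a perturbation.

\begin{theomain}\label{t:general}
Let $g:\R^d\to\R^d$ be bounded and H\"older with an exponent $H_1\in(H,1]$, let $\lambda\ne0$, and set
\begin{equation}\label{e:T}
T(x)=g(x)+\lambda\big(W(x_1),\dots,W(x_d)\big).
\end{equation}
Then $T$ has the three properties of Theorem \ref{t:W}. Moreover, on a large cube, its transfer operator acts compactly on a Banach space of integrable functions that contains all H\"older functions.
\end{theomain}

Palis conjectured that smooth systems with finitely many physical measures, attracting almost every orbit, are dense \cite{Palis}. Theorem \ref{t:general} does not bear on the smooth conjecture, but it gives an explicit H\"older counterpart. One fixed perturbation, with $H$ as close to $1$ as we like, works for every bounded Lipschitz map $g$ and every non-zero amplitude. Finiteness is known under absolutely continuous random noise \cite{Araujo}, and irregular paths are known to regularize differential equations \cite{CG}. We are not aware of an earlier result on the physical measures of Weierstrass maps.

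Next we turn to entropy. Let $\Q_n$ be the partition of $\R^d$ into dyadic cubes of side $2^{-n}$. Recall that the metric mean dimension \cite{LW} is the growth rate of the entropy at scale $\ve$, in units of $\log(1/\ve)$.

\begin{coromain}\label{c:entropy}
The map \eqref{e:T} has metric mean dimension $d(1-H)$ relative to the Euclidean metric, and each of its physical measures $\mu$ satisfies
\[\lim_{n\to\infty}\frac{h_\mu(T,\Q_n)}{n\log2}=d(1-H).\]
For any other invariant measure, the upper limit of this ratio is at most $d(1-H)$.
\end{coromain}

Thus the physical measures maximize entropy at small scales, to first order. All these results come from one estimate, which says that the image of a cube of side $\ell$ is spread regularly at scale $\ell^H$.

\begin{theomain}\label{t:occupation}
Let $T$ be the map \eqref{e:T}. There are $C,\kappa>0$ with the following property. For every cube $Q$ of side $\ell\le1$ with sides parallel to the axes, the image under $T$ of normalized Lebesgue measure on $Q$ has a density $p_Q$, and
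\[\|p_Q(\cdot+y)-p_Q\|_1\le C\exp\big(-(\log 1/t)^\kappa\big)\quad\text{whenever } t\in(0,1] \text{ and } |y|\le t\ell^H.\]
\end{theomain}

These images are occupation measures in the sense of \cite{GH}. Their absolute continuity was proved for prevalent Weierstrass-type functions in \cite{BKM}. Absolute continuity is only the qualitative part of Theorem \ref{t:occupation}; what the dynamics needs is the modulus, uniform over all cubes.

Earlier work on $W$ has concentrated on the dimension of its graph. It was computed by Hunt for random phases \cite{Hunt}, and by Shen for integer $b$ \cite{Shen}; see also \cite{RS}. According to \cite{graphs}, Iuzhakov has settled the case of real bases and arbitrary phases. We do not use these theorems, but we borrow several ideas. For transcendental $b$ we rely on Hunt's computation. Treating the low frequencies as a random parameter goes back to Ledrappier \cite{Led}. Showing that a dimension smaller than $1$ would improve itself is Hochman's scheme \cite{Hochman}, applied to Weierstrass graphs in \cite{RS}; here Fourier decay replaces the inverse theorem for entropy. Combining full dimension with Fourier decay is an idea of Shmerkin \cite{Shmerkin}. Lemma \ref{l:all} is a form of the local entropy averages of \cite{HS}. Finally, we treat the transfer operator through atoms, in the manner of Arbieto and Smania, see \cite{Smania}.

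\subsection{Further directions}

Our proof does not cover the bases that fail to have finite type. The condition is used only in Section \ref{s:end}, to get a rate of equidistribution.

We do not count the physical measures. In Theorem \ref{t:general} their number can be arbitrarily large, since trapping regions of $g$ survive when $\lambda$ is small. For which $(a,b)$ does $W$ have only one? Is each support a finite union of intervals?

Section \ref{s:dynamics} applies to any bounded $H$-H\"older map that satisfies the conclusion of Theorem \ref{t:occupation}. Zipper maps have self-similar occupation measures and no phases to perturb, so they need another argument, and we leave their case open.

\section{Basic properties of Weierstrass sums}

\subsection{Additional notations}

We write $e(x)=e^{2\pi ix}$, $\T=\R/\Z$, $\|x\|$ for the distance from $x$ to $\Z$, and $|A|$ for the Lebesgue measure of a set $A$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. They may depend on $a,b,d,g,\lambda$, and on the exponent $\alpha$ when one has been fixed, but not on scales, phases or coefficient sequences. The symbol $\asymp$ means equality up to such a constant factor.

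Fix a smooth even probability density $K$, positive on $(-1,1)$ and zero elsewhere. Set $K_r(y)=r^{-1}K(y/r)$ and $\psi_r=K_r-K_{2r}$. For $f:[0,1]\to\R$, let $\nu_f$ be the image of Lebesgue measure under $f$. Since $\|\psi_r'\|_1\le C/r$,
\begin{equation}\label{e:stable}
\|(\nu_f-\nu_{\tilde f})*\psi_r\|_1\le Cr^{-1}\sup|f-\tilde f|.
\end{equation}

Zooming in on $W$ produces two-sided series. Let $h\in(0,1)$, and let $c=(c_m)_{m\in\Z}$ be a complex sequence with $|c_m|\le b^{-hm}$. Set
\[f_c(u)=\re\sum_{m\in\Z}c_m\big(e(b^mu)-1\big).\]
For $\theta\in\T^\Z$, $x\in\R$ and $n\in\Z$, define sequences
\[(\theta c)_m=e(\theta_m)c_m,\qquad \underline x_m=b^mx\bmod1,\qquad (S^nc)_m=b^{hn}c_{m+n}.\]
Let $d_L(\theta,\theta')=\max_{|m|\le L}\|\theta_m-\theta'_m\|$. Shifting indices and summing geometric series gives
\begin{gather}
f_c(x+b^{-n}u)=f_c(x)+b^{-hn}f_{\theta S^nc}(u)\quad\text{with }\theta=\underline{b^nx},\label{e:zoom}\\
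|f_c(u)-f_c(u')|\le C|u-u'|^h,\label{e:holder}\\
\sup_{[0,1]}|f_{\theta c}-f_{\theta'c}|\le C\big(d_L(\theta,\theta')+b^{-\min(h,1-h)L}\big).\label{e:window}
\end{gather}
Let $\C_0$ be the set of sequences with $|c_m|=a^m$ for all $m$; for these we take $h=H$.

\subsection{The group of phases}

Let $G$ be the compact group of all $\theta\in\T^\Z$ such that $\sum P_m\theta_m=0$ for every integer Laurent polynomial $P=\sum P_mX^m$ vanishing at $b$. We write $\int_G$ for integration against its Haar probability measure. The group $G$ contains every $\underline x$. Hence the character $\theta\mapsto e(\sum P_m\theta_m)$ is trivial on $G$ exactly when $P(b)=0$, and the dual group of $G$ is $\Z[b,b^{-1}]$. If $b$ is transcendental, then $G=\T^\Z$.

Suppose now that $b$ is algebraic. Let $q_0$ be the absolute value of the constant coefficient of its primitive minimal polynomial over $\Z$. We define random elements of $G$ that are small at high frequencies. There are two cases.

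\emph{Case I: $q_0\ge2$.} This includes the integers. Put $\sigma=1$ and
\[G_j=\{\theta\in G:\theta_m=0\text{ for all }m>-j\}.\]
A \emph{perturbation of depth $j$} is a Haar-distributed element of $G_j$. The group $G_j$ is the annihilator of $b^{1-j}\Z[b]$, and $\Z[b]/b\Z[b]\simeq\Z/q_0\Z$. So $G_{j+1}$ has index $q_0$ in $G_j$, and $q_0\theta_{-j}=0$ for $\theta\in G_j$.

\emph{Case II: $q_0=1$.} The product of the conjugates of $b$ has modulus at most $1$, so one of them, $z$, satisfies $|z|=b^{-\sigma}$ with $\sigma>0$. Let $\mathbb F=\R$ if $z$ is real, and $\mathbb F=\mathbb C$ otherwise. For $t\in\mathbb F$, the sequence $\iota(t)=(\re(tz^m)\bmod1)_m$ lies in $G$. A \emph{perturbation of depth $j$} is $\iota(t)$, with $t$ uniform in the ball $|t|\le|z|^j$ of $\mathbb F$.

In both cases a perturbation $\eta$ of depth $j$ satisfies
\begin{equation}\label{e:size}
\|\eta_m\|\le\min\big(1,b^{-\sigma(m+j)}\big),
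\end{equation}
and $(\eta_{m-N})_m$ is a perturbation of depth $j-N$.

In Case II we shall have to differentiate along $\iota$, which produces new classes of coefficients. Let $k_*$ be the least $k\ge0$ with $H+(k+1)\sigma\ge1$; in Case I we have $k_*=0$. For $0\le k\le k_*$ put $h_k=H+k\sigma<1$. For $\zeta\in\mathbb F$ of modulus $1$ put $\Gamma_m(\zeta)=|\re(\zeta z^m)|/|z|^m$. For $1\le k\le k_*$, let $\C_k$ be the set of sequences $c$ such that, for some $\zeta$,
\[|c_m|=b^{-h_km}\,\Gamma_m(\zeta)^k\quad\text{for all }m.\]
For this class we take $h=h_k$. Each $\C_k$ is invariant under $c\mapsto\theta c$ and under $S^n$. Considering separately real and non-real $z$, one sees that
\begin{equation}\label{e:nondeg}
\max\big(\Gamma_m(\zeta),\Gamma_{m+1}(\zeta)\big)\ge C^{-1}\quad\text{for all }m,\zeta.
\end{equation}

\subsection{Equidistribution}

Let $\mathcal P_L$ be the set of integer Laurent polynomials $P$ with exponents in $[-L,L]$, coefficients bounded by $e^{3L}$, and $P(b)\neq0$. Set
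\[R(L)=e^L\Big/\min_{P\in\mathcal P_L}|P(b)|\ \ge e^L.\]
If $b$ has finite type, then $R(L)\le\exp(CL^A)$. If $b$ is algebraic, the product formula gives Liouville's inequality: for each absolute value $|\cdot|_v$ of $\mathbb Q(b)$,
\begin{equation}\label{e:liouville}
|P(b)|_v\ge e^{-CL}\quad\text{for all }P\in\mathcal P_L .
\end{equation}

An \emph{$L$-test} is a function $\Phi$ on $\T^\Z$ with $|\Phi|\le1$ and $|\Phi(\theta)-\Phi(\theta')|\le e^Ld_L(\theta,\theta')$.

\begin{lemm}\label{l:equi}
We have $|\E\Phi(\eta)-\int_G\Phi|\le Ce^{-L}$ for all $L$-tests $\Phi$ in each of the following situations:
\begin{enumerate}
\item $\eta=\underline x$, with $x$ uniform in an interval of length at least $R(L)$;
\item $b$ is algebraic and $\eta$ is a perturbation of depth $-n$, with $n\ge C_0L$, where $C_0$ depends only on $b$.
\end{enumerate}
\end{lemm}

\begin{proof}
Convolve $\Phi$ with the Fej\'er kernel of degree $\lfloor e^{3L}\rfloor$ in each of its $2L+1$ variables. This changes it by at most $CL^2e^{-2L}$. It therefore suffices to show that the law of $\eta$ is within $Ce^{-L}$, in total variation, of a law on $G$ under which all characters from $\mathcal P_L$ have mean zero.

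Let $y$ be an independent random variable with finite first moment such that $\E e(\xi y)=0$ for $|\xi|\ge1$. In the first situation, replace $x$ by $x+y/\min_{\mathcal P_L}|P(b)|$. This kills the characters and changes the law by at most $Ce^{-L}$.

In Case II of the second situation, the characters take the form $t\mapsto e(\re(tP(z)))$, and $|P(z)|\ge e^{-CL}$ by \eqref{e:liouville}. The same argument applies in $\mathbb F$.

In Case I, $1/b$ is not an algebraic integer, so $|b|_v<1$ for some non-archimedean $v$. A character that is trivial on $G_{-n}$ has $P(b)\in b^{n+1}\Z[b]$, hence $|P(b)|_v\le|b|_v^{n+1}$. For $n\ge C_0L$, \eqref{e:liouville} excludes this for all $P\in\mathcal P_L$.
\end{proof}

\section{From occupation measures to dynamics}\label{s:dynamics}

In this section we assume Theorem \ref{t:occupation} and deduce Theorem \ref{t:general} and Corollary \ref{c:entropy}. Theorem \ref{t:W} is the case $d=1$, $g=0$, $\lambda=1$.

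Fix an integer $M$ such that $X=[-M,M]^d$ contains the $1$-neighbourhood of $T(\R^d)$. Functions on $X$ are extended by zero. By Theorem \ref{t:occupation}, $T$ sends absolutely continuous measures to absolutely continuous measures. So the transfer operator $\Lop$ is defined on $L^1(X)$ by $T_*(\phi\,dx)=(\Lop\phi)\,dx$. It is a Markov operator, meaning that it is positive and preserves integrals, and $\Lop(\mathbf 1_Q/|Q|)=p_Q$.

\subsection{Compactness of the transfer operator}

Fix $0<\beta<\min(\kappa,1)$, with $\kappa$ as in Theorem \ref{t:occupation}, and set $w_n=\exp(n^\beta)$. Let $\B$ be the Banach space of all $\phi\in L^1(X)$ such that
\[\|\phi\|_\B=\|\phi\|_1+\sum_{n\ge0}w_n\sup_{|y|_\infty\le2^{-n}}\|\phi(\cdot+y)-\phi\|_1<\infty.\]
It contains the H\"older functions on $X$, and $\|u\phi\|_\B\le C_s\|u\|_{C^s}\|\phi\|_\B$. Its closed balls are compact in $L^1$, by the Kolmogorov--Riesz theorem.

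\begin{prop}\label{p:compact}
The operator $\Lop$ is compact on $\B$, and there is $C_1$ such that
\begin{equation}\label{e:LY}
\|\Lop\phi\|_\B\le\tfrac12\|\phi\|_\B+C_1\|\phi\|_1 .
\end{equation}
\end{prop}

\begin{proof}
Fix $H'\in(H,1)$ and let $Q\in\Q_n$. In the sum defining $\|p_Q\|_\B$, we bound the term of index $m\le H'n$ by $2w_m$. If $m>H'n$, then $m-Hn\ge(1-H/H')m$, and Theorem \ref{t:occupation} bounds the term by $Cw_m\exp(-m^\kappa/C)$, which is summable. Hence $\|p_Q\|_\B\le C(n+1)\exp((H'n)^\beta)$, and
\[\ve_n:=\max_{Q\in\Q_n,\ Q\subset X}\|p_Q\|_\B/w_{n-1}\longrightarrow0 .\]

Let $E_n$ be the conditional expectation on $\Q_n$. We have
\[\|(E_n-E_{n-1})\phi\|_1\le\|\phi-E_{n-1}\phi\|_1\le2^d\sup_{|y|_\infty\le2^{1-n}}\|\phi(\cdot+y)-\phi\|_1 .\]
The function $(E_n-E_{n-1})\phi$ is a combination of the $\mathbf 1_Q/|Q|$, $Q\in\Q_n$, and its $L^1$ norm is the sum of the moduli of the coefficients. Applying $\Lop$ and summing over $n>N$, we get
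\[\|\Lop(\phi-E_N\phi)\|_\B\le2^d\sup_{n>N}\ve_n\,\|\phi\|_\B .\]
The operator $\Lop E_N$ has finite rank and is bounded from $L^1$ to $\B$. Both claims follow by taking $N$ large.
\end{proof}

\subsection{Physical measures}

We use the theorem of Lasota, Li and Yorke \cite{LLY}. \emph{Suppose that $\Lop$ is a Markov operator on $L^1$, and that some compact subset of $L^1$ attracts the orbit of every probability density. Then there are finitely many probability densities $\phi_i$, permuted by $\Lop$, with $\phi_i\phi_j=0$ for $i\neq j$, and bounded linear forms $\pi_i$, such that $\Pi\phi=\sum\pi_i(\phi)\phi_i$ satisfies $\|\Lop^n(\phi-\Pi\phi)\|_1\to0$ for all $\phi\in L^1$.}

\begin{proof}[Proof of Theorem \ref{t:general}]
By \eqref{e:LY}, the ball $\mathcal K=\{\|\phi\|_\B\le3C_1\}$ absorbs the orbit of every probability density in $\B$. These are dense among probability densities, and $\Lop$ does not increase $L^1$ norms, so $\mathcal K$ attracts all of them. The quoted theorem applies. The $\phi_i$ are periodic, so they lie in $\mathcal K$.

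Let $q$ be the order of the permutation. Then $\Lop^{qn}\phi\to\Pi\phi$ in $L^1$. The operator $\Lop^q-\Pi$ is compact on $\B$, and its powers are $\Lop^{qn}-\Pi$. It thus has no eigenvalue of modulus $\ge1$, so its spectral radius is less than $1$:
\[\|\Lop^{qn}-\Pi\|_{\B\to\B}\le C\vartheta^n\quad\text{for some }\vartheta<1.\]
If $u$ is H\"older, then $|\Lop^{qn}(u\phi_i)|\le\|u\|_\infty\phi_i$, and therefore $\Pi(u\phi_i)=(\int u\phi_i)\,\phi_i$. This gives the decay of correlations in item 2 for the measures $m=\phi_i\,dx$.

In particular these measures are mixing for $T^q$, and their averages along the cycles of the permutation are ergodic for $T$. By Birkhoff's theorem each average gives full mass to its own basin, so it is physical. The union $U$ of these basins satisfies $T^{-1}U=U$. For every probability density $\phi$ on $X$,
\[\int_U\phi=\int_U\Lop^{qn}\phi\longrightarrow\int_U\Pi\phi=1 .\]
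So $U$ has full measure in $X$. It also has full measure in $\R^d$, because $T(\R^d)\subset X$ and preimages of null sets are null. No room is left for another physical measure, which proves items 1 and 2.

For item 3, let $\chi_\ve$ be the density of $\ve y$, with $\ve\le1$. The measure $m_\ve$ has a density supported in $X$, fixed by the Markov operator $\phi\mapsto\chi_\ve*\Lop\phi$. Since $\|\cdot\|_\B$ is translation invariant, this operator also satisfies \eqref{e:LY}. So the density of $m_\ve$ lies in the compact set $\mathcal K$. Every $L^1$ limit point $\phi$, as $\ve\to0$, is fixed by $\Lop$. Then $\phi=\Pi\phi$, with non-negative coefficients that are constant along cycles.
\end{proof}

\subsection{Entropy at small scales}

\begin{proof}[Proof of Corollary \ref{c:entropy}]
Let $\ve=2^{-n}$. The image of a cube of $\Q_n$ meets at most $C\ve^{-d(1-H)}$ cubes of $\Q_n$. Counting itineraries gives the upper bound $d(1-H)$, both for the metric mean dimension and for the entropy ratio of any invariant measure. Conversely, a Bowen ball of length $N$ and radius $\ve$ meets at most $3^{dN}$ itinerary classes. So $h_\mu(T,\Q_n)$ is at most the topological entropy at scale $\ve$ plus $d\log3$. It remains to bound $h_\mu(T,\Q_n)$ from below when $\mu=\phi\,dx$ is physical.

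Set $\phi_Q=\Lop(\phi\mathbf 1_Q)$, and let $Q(x)\in\Q_n$ be the cube containing $x$. Conditioning on the point $Tx$, rather than on its itinerary, can only decrease entropy. Hence
\[h_\mu(T,\Q_n)\ge\int-\log\frac{\phi_{Q(x)}(Tx)}{\phi(Tx)}\,d\mu(x),\]
and the integrand is non-negative.

Fix $H'>H$. By Theorem \ref{t:occupation}, each $p_Q$ is within $o(1)$ in $L^1$, uniformly in $Q$, of its conditional expectation on a grid of mesh $\ve^{H'}$. The latter is bounded by $\ve^{-dH'}$. Also $\sum_Q\|\phi_Q-\mu(Q)p_Q\|_1\le\|\phi-E_n\phi\|_1\to0$. Therefore
\[\sum_Q\int\big(\phi_Q-\mu(Q)\ve^{-dH'}\big)_+\longrightarrow0.\]
It follows that, on a set of $\mu$-measure tending to $1$,
\[\phi_{Q(x)}(Tx)\le2\mu(Q(x))\,\ve^{-dH'}.\]
On such a set we also have $\mu(Q(x))\le n\ve^d$ and $\phi(Tx)\ge1/n$. There the integrand is at least $d(1-H')n\log2-\log(2n^2)$. Letting $H'$ tend to $H$ finishes the proof.
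\end{proof}

\section{Fourier decay for algebraic bases}

In this section $b$ is algebraic. We show that a perturbation moves two points of the graph of $f_c$, relative to each other, by a random amount whose Fourier transform decays polynomially. It is essential that this holds for \emph{all} phases and \emph{all} pairs of points.

\subsection{Small values of a lacunary series}

\begin{lemm}\label{l:porous}
Let $\beta>1$ and $c_0>0$. Let $F(x)=\re\sum_{l\in\Z}F_l\,e(b^lx)$ be absolutely convergent, with $|F_l|\le b^{-\beta l}$ for all $l$. Suppose that $|F_l|\ge c_0b^{-\beta l}$ for at least one of any two consecutive integers $l$ in $[0,M]$. Then
\[\big|\{x\in[0,1]:|F(x)|\le b^{-\beta M}\}\big|\le Cb^{-\kappa M},\]
with $C,\kappa$ depending only on $b,\beta,c_0$.
\end{lemm}

\begin{proof}
We first find $M_0$ and $\delta>0$ such that, if $M\ge M_0$, then $|F|>\delta$ on some subinterval of $[0,1]$ of length $\delta$.

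Write $F=P+F^-+F^+$. Here $F^+$ is the sum over $l\ge0$, $P$ is the Taylor polynomial of degree $\lfloor\beta\rfloor$ at $0$ of the sum over $l<0$, and $F^-$ is the remainder. On $[0,1]$, the function $F^+$ is bounded in $C^1$ and $F^-$ is bounded in each $C^p$. Let $m=\sup_{[0,1]}|F|$. Norms on polynomials of bounded degree are equivalent, so $\|P\|_{C^p}\le C_p(m+1)$ and $|F'|\le C(m+1)$. It thus suffices to bound $m$ from below, and we may assume $m\le1$.

Let $w$ be a smooth probability density supported in $(0,1)$. Choose $l\in\{M_0-1,M_0\}$ with $|F_l|\ge c_0b^{-\beta l}$. Every frequency $\pm b^{l'}$ of $F^+$ other than $b^l$ is at distance at least $b^l/C$ from $b^l$. Integrating by parts $p$ times,
\[m\ge\Big|\int F(x)w(x)e(-b^lx)\,dx\Big|\ge\tfrac12c_0b^{-\beta l}-C_pb^{-pl}.\]
Taking $p>\beta$ and then $M_0$ large gives the lower bound.

The function $b^{\beta n}F(x_0+b^{-n}x)$ satisfies the same hypotheses, with $M-n$ in place of $M$. So for $0\le n\le M-C$, every interval of length $b^{-n}$ contains a subinterval of relative length $\delta$ on which $|F|>\delta b^{-\beta n}\ge b^{-\beta M}$. Hence there is an integer $B$ such that every $B$-adic interval of length between $b^{C-M}$ and $1$ has a child disjoint from the set to be measured. The estimate follows.
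\end{proof}

\subsection{Relative displacements}

\begin{prop}\label{p:decay}
Let $h=h_{k_*}$, $c\in\C_{k_*}$ and $u,u'\in[0,1]$. Let $\eta$ be a perturbation of depth $j$, where $b^j\ge2$, and set $\Delta=f_{\eta c}-f_c$. Then for all $\xi\in\R$,
\[\big|\E\, e\big(\xi(\Delta(u)-\Delta(u'))\big)\big|\le C\,\Xi^{-\kappa},\qquad\text{where }\Xi=|\xi|\,|u-u'|\,b^{-(1-h)j}.\]
\end{prop}

\begin{proof}
We may assume that $\Xi$ is large. Let $\ve>0$ be a small constant, chosen below. Set
\[n=\Big\lfloor\frac{(1-\ve)\log_b\Xi}{1-h}\Big\rfloor,\qquad\Lambda=\Xi\,b^{-(1-h)n}\asymp\Xi^\ve,\qquad N=j+n .\]
The sequence $\eta'=(\eta_{l-N})_l$ is a perturbation of depth $-n$, and $\xi(\Delta(u)-\Delta(u'))=\Psi(\eta')$, where
\[\Psi(\theta)=\re\sum_ld_l\big(e(\theta_l)-1\big),\qquad d_l=\xi\,c_{l-N}\big(e(b^{l-N}u)-e(b^{l-N}u')\big).\]
We have $|e(x)-1|\le2\pi|x|$ for all $x$, and $|e(x)-1|\ge4|x|$ for $|x|\le\frac12$. Hence, for a suitable $\zeta$,
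\begin{equation}\label{e:d}
|d_l|\le2\pi\Lambda b^{(1-h)l}\ \text{ for all }l,\qquad|d_l|\ge4\Lambda b^{(1-h)l}\,\Gamma_l(\zeta)^{k_*}\ \text{ for }l\le n .
\end{equation}
The last factor is read as $1$ when $k_*=0$; if this happens in Case II, we take $\zeta=1$.

\emph{Step 1: differencing.} In Case I, let $s$ be Haar-distributed in $G_0$, and let $p=1$. In Case II, let $s=\iota(t\zeta)$ with $t$ uniform in $[0,\frac12]$, and let $p=\lceil3/\sigma\rceil$. Adding a fixed value of $s$ to $\eta'$ changes its law by at most $Cb^{-\sigma n}$ in total variation. By the Cauchy--Schwarz inequality, for any real function $\Psi$ and independent copies $s,s'$,
\[|\E e(\Psi(\eta'))|^2\le\E_{s,s'}\big|\E_{\eta'}e\big(\Psi(\eta'+s)-\Psi(\eta'+s')\big)\big|+Cb^{-\sigma n}.\]
We apply this $p$ times, with independent pairs $(s^i,s'^i)$. It is then enough to prove that, outside an event of probability $C\Lambda^{-\kappa}$ for these pairs,
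\[\Big|\E_{\eta'}\,e\Big(\re\sum_lg_l\,e(\eta'_l)\Big)\Big|\le C\Lambda^{-\kappa},\qquad\text{where }g_l=d_l\prod_{i=1}^p\big(e(s^i_l)-e(s'^i_l)\big).\]
In both cases
\begin{equation}\label{e:g}
|g_l|\le C\Lambda\min\big(b^{(1-h)l},b^{-(2+h)l}\big).
\end{equation}

\emph{Step 2: passing to Haar measure.} By \eqref{e:g}, the function $\theta\mapsto e(\re\sum g_le(\theta_l))$ is within $C/\Lambda$ of an $L$-test, where $L=\lceil C_2\log\Lambda\rceil$ and $C_2$ does not depend on $\ve$. For $\ve$ small we have $n\ge C_0L$. So Lemma \ref{l:equi} lets us replace $\eta'$ by a Haar-distributed $\theta\in G$, at the cost of $C/\Lambda$. Haar measure is invariant under addition of $\underline x$. It therefore suffices to find $Y>0$ such that, for every $\theta$,
\begin{equation}\label{e:osc}
\Big|\int_0^1e(\phi(Yx))\,dx\Big|\le C\Lambda^{-\kappa},\qquad\text{where }\phi(x)=\re\sum_lg_l\,e(\theta_l+b^lx).
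\end{equation}

\emph{Step 3, Case I.} The difference $s^1-s'^1$ is Haar-distributed in $G_0$. Let $-i$ be the largest index at which it is non-zero. Then $i\ge i_0$ with probability $q_0^{-i_0}$. So outside probability $C\Lambda^{-\kappa}$, the number $\Lambda'=\Lambda b^{-(1-h)i}$ is at least $\Lambda^{1/2}$. By \eqref{e:d} we have $|g_{-i}|\ge16\Lambda'/q_0$ and $|g_l|\le4\pi\Lambda'$ for $l<-i$, while $g_l=0$ for $l>-i$.

Take $Y=b^i$, so that the top frequency of $\phi(Yx)$ is $1$. For a large fixed $p'\ge2$, the lower frequencies contribute to the derivatives of orders $p'$ and $p'+1$ at most a tenth of the amplitude of the top term. So $[0,1]$ splits into at most five intervals, on each of which one of these two derivatives has modulus at least $\Lambda'/C$. Van der Corput's lemma \cite[VIII.1.2]{Stein} states that $|\int_Ie(F)|\le C_k\Lambda^{-1/k}$ if $|F^{(k)}|\ge\Lambda$ on an interval $I$ and $k\ge2$. This gives \eqref{e:osc}.

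\emph{Step 3, Case II.} Take $Y=1$. Write $s^i=\iota(t_i\zeta)$, $s'^i=\iota(t_i'\zeta)$ and $\Theta=\prod_i|t_i-t_i'|$. Outside probability $C\Lambda^{-\kappa}$ we have $\Theta\ge\Lambda^{-1/6}$. Put $\beta=p\sigma+h-2>1$. By \eqref{e:d},
\[b^l|g_l|\le C\Lambda\Theta\,b^{-\beta l}\ \text{ for all }l,\qquad b^l|g_l|\ge\Lambda\Theta\,b^{-\beta l}\,\Gamma_l(\zeta)^{k_*+p}\ \text{ for }0\le l\le n .\]
In view of \eqref{e:nondeg}, Lemma \ref{l:porous} applies to $\phi'/(C\Lambda\Theta)$ with any $M\le n$. We take $M$ maximal with $b^{-\beta M}\ge\Lambda^{-1/6}$; then $M\le n$ when $\ve$ is small. We conclude that $|\phi'|\ge\Lambda^{2/3}$ outside a subset of $[0,1]$ of measure $C\Lambda^{-\kappa}$.

By \eqref{e:g}, $|\phi''|\le C\Lambda$. Let $\delta=\Lambda^{-3/5}$. If $|\phi'(x)|\ge\Lambda^{2/3}$, the mean of $e(\phi)$ over $[x,x+\delta]$ has modulus at most
\[C\Lambda\delta^2+\frac1{\delta|\phi'(x)|}\le C\Lambda^{-1/15}.\]
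Averaging over $x$ gives \eqref{e:osc}.
\end{proof}

\section{Regularity of occupation measures}

In this section we prove Theorem \ref{t:occupation}. The base $b$ is algebraic until Section \ref{s:typical}.

The idea is as follows. Cut $[0,1]$ into short pieces. The images of many pieces overlap, and a deep perturbation translates each image almost rigidly. By Proposition \ref{p:decay} these translations decorrelate the pieces, so the sum of the images is more regular than each one of them. This gain improves any dimension bound smaller than $1$, and in the end it gives absolute continuity.

\subsection{Admissible exponents}

For $f:[0,1]\to\R$, define the \emph{excess}
\[\Ex(f,r,\alpha)=\sum_{i\in\Z}\Big(\nu_f\big([ir,(i+1)r)\big)-r^\alpha\Big)_+ .\]
It is the least measure that must be removed from $[0,1]$ for every interval of the $r$-grid to receive mass at most $r^\alpha$.

\begin{defi}
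An exponent $\alpha\in[0,1)$ is \emph{admissible} for $\C_k$ if there are $C,\kappa>0$ such that $\Ex(f_c,r,\alpha)\le Cr^\kappa$ for all $c\in\C_k$ and $r\in(0,1]$.
\end{defi}

The exponent $0$ is admissible. When $1/\rho$ is an integer, a \emph{piece} is one of the intervals $[i\rho,(i+1)\rho)\subset[0,1]$.

\begin{lemm}\label{l:pieces}
Let $\alpha$ be admissible for $\C_k$, let $c\in\C_k$ and $h=h_k$.
\begin{enumerate}
\item Let $\rho^h\le s\le1$. After removing pieces of total length at most $Cs^\kappa$, the pieces whose image under $f_c$ meets any given interval of length $s$ have total length at most $Cs^\alpha$.
\item Let $s\le\rho^h$. Each piece $I$ contains a set $A_I$ such that
\[|I\setminus A_I|\le C\rho\,(s/\rho^h)^\kappa\quad\text{and}\quad|A_I\cap f_c^{-1}(J)|\le C\rho\,(s/\rho^h)^\alpha\]
for all intervals $J$ of length $s$.
\end{enumerate}
\end{lemm}

\begin{proof}
For the first item, remove the excess at scale $s$, then remove the pieces that have lost more than half of their length. By \eqref{e:holder}, the image of a piece has diameter at most $Cs$, and the claim follows. For the second item, include $I$ in an interval of length $b^{-n}\le b\rho$ and use \eqref{e:zoom}.
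\end{proof}

\subsection{From typical phases to all phases}

\begin{lemm}\label{l:all}
Let $\alpha\in(0,1)$. If $\sup_{c\in\C_k}\int_G\Ex(f_{\theta c},r,\alpha)\,d\theta\to0$ as $r\to0$, then every $\alpha'\in[0,\alpha)$ is admissible for $\C_k$.
\end{lemm}

\begin{proof}
Let $h=h_k$. Fix a small $\ve>0$. Then fix $r$ so small that, for every $c\in\C_k$, the set
\[\mathcal G(c)=\{\theta\in G:\Ex(f_{\theta c},r,\alpha)\le\ve\}\]
has Haar measure at least $1-\ve$. In this proof $C$ depends on neither $\ve$ nor $r$. Fix $L$ such that the error in Lemma \ref{l:equi} is at most $\ve$, and the right-hand side of \eqref{e:window} is at most $r$ when $d_L\le e^{-L}$. Let $B=\lceil r^{-1/h}\rceil$, and let $\D_i$ be the partition of $[0,1)$ into intervals of length $B^{-i}$.

Fix $c\in\C_k$. Given $i$, choose $n$ with $2B^{-i}\le b^{-n}<2bB^{-i}$, and consider the $L$-test
\[\Phi(\theta)=\min\big(1,\,e^Ld_L(\theta,\mathcal G(S^nc))\big).\]
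It satisfies $\int_G\Phi\le\ve$. Call $I\in\D_i$ \emph{good} if $\Phi(\underline{b^nx})<1$ for some $x$ in the translate $I-B^{-i}$. In that case $I\subset[x,x+b^{-n}]$. By \eqref{e:zoom} and the choice of $L$, there is then $A_I\subset I$ with
\[|I\setminus A_I|\le C\ve|I|,\qquad|A_I\cap f_c^{-1}(J)|\le Cr^\alpha|I|\ \text{ for all intervals $J$ with }|J|\le B^{-h(i+1)}.\]
Choose $i_0$ with $B^{i_0}\ge2bR(L)$. By Lemma \ref{l:equi}, in each element of $\D_{i-i_0}$ the proportion of intervals of $\D_i$ that are not good is at most $2\ve$.

Call $I'\in\D_{i+1}$ \emph{retained} if its parent $I$ is good and $A_I$ fills at least half of $I'$. Let $Y_i(u)=0$ if the interval of $\D_{i+1}$ containing $u$ is retained, and $Y_i(u)=1$ otherwise. With respect to Lebesgue measure, $Y_i$ is $\D_{i+1}$-measurable, and $\E(Y_i\mid\D_{i-i_0})\le C\ve$ for $i\ge i_0$. We apply the Azuma--Hoeffding inequality along each residue class modulo $i_0+1$. It shows that, for a suitable $C$, the complement of
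\[A_N=\Big\{u:\sum_{i<N}Y_i(u)\le C\ve N\Big\}\]
has measure exponentially small in $N$, uniformly in $c$.

Let $J$ be an interval of length $B^{-hN}$. For $i\le N$, let $Z_i(u)=\prod_{i'<i}r^{-\alpha(1-Y_{i'}(u))}$ if the image of the interval of $\D_i$ containing $u$ meets $J$, and $Z_i(u)=0$ otherwise. By \eqref{e:holder} and the property of $A_I$, the retained children of $I\in\D_i$ whose image meets $J$ form a proportion at most $Cr^\alpha$ of its children, for $i<N$. So $\E(Z_{i+1}\mid\D_i)\le CZ_i$, and $\E Z_N\le C^N$. Therefore
\[|A_N\cap f_c^{-1}(J)|\le\big(Cr^{\alpha(1-C\ve)}\big)^N .\]
Fix $\alpha''\in(\alpha',\alpha)$. Since $B^{-h}\ge r/2$, this bound is at most $|J|^{\alpha''}$ provided $\ve$, and then $r$, were chosen small enough. Passing from the scales $B^{-hN}$ to all small scales costs a constant factor, which is absorbed by the gap between $\alpha'$ and $\alpha''$.
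\end{proof}

\subsection{Shaking the pieces}

\begin{prop}\label{p:shake}
Let $k\le k_*$. If $k<k_*$, assume that every exponent in $[0,1)$ is admissible for $\C_{k+1}$. There is $\gamma\in(0,1)$, independent of $\alpha$, with the following property.

Let $\alpha$ be admissible for $\C_k$, let $c\in\C_k$ and let $r$ be small. Then there exist
\begin{itemize}
\item a set $A\subset[0,1]$ with $|A|\ge1-Cr^\kappa$,
\item a random $\eta\in G$, whose law depends only on $r$ and on the moduli $|c_m|$,
\item a random function $\tilde f$ with $\sup_{[0,1)}|\tilde f-f_{\eta c}|\le Cr^{1+\gamma}$,
\end{itemize}
such that the image $\tilde\nu$ under $\tilde f$ of Lebesgue measure on $A$ satisfies
\[\E\|\tilde\nu*K_r\|_2^2\le Cr^{\alpha-1+\gamma(1-\alpha)},\qquad\E\|\tilde\nu*\psi_r\|_2^2\le Cr^{\alpha-1+\gamma}.\]
\end{prop}

\begin{proof}
Set $h=h_k$, $h'=\min(1,h+\sigma)$ and $\ve=(h'-h)/8$. Write $u_I$ for the left endpoint of a piece $I$.

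\emph{Step 1: a rigid model.} We claim that there are $p\ge1$ and $\kappa_0\in(0,1]$, independent of $\alpha$, with the following property. For each small $\rho$ with $1/\rho$ an integer, there are a number $\tau\asymp\rho^p$, a random $\eta\in G$, random numbers $D_I$ and deterministic numbers $v_I$ such that:
\begin{enumerate}
\item[(a)] $|D_I|\le\rho^h$, and $|f_{\eta c}-f_c-D_I|\le\tau\rho^{h'-\ve}$ on each piece $I$;
\item[(b)] $|\E e(\xi(D_I-D_{I'}))|\le C(|\xi|\,\tau\,|v_I-v_{I'}|)^{-\kappa_0}$;
\item[(c)] after removing pieces of total length at most $C\rho^\kappa$, for each $v\in\R$ the pieces with $|v_I-v|\le\rho^{h+2\ve}$ have total length at most $C\rho^{h+\ve}$.
\end{enumerate}

Suppose first that $k=k_*$, so that $h'=1$ and $\sigma\ge1-h$. Take $p=1$. Let $\eta$ be a perturbation of depth $j$, where $\tau=b^{-(1-h)j}\asymp\rho$. Set $\Delta=f_{\eta c}-f_c$, $D_I=\Delta(u_I)$ and $v_I=u_I$. If $|u-u'|\le\delta\le1$, then \eqref{e:size} gives
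\begin{align*}
|\Delta(u)-\Delta(u')|&\le C\sum_mb^{-hm}\min(1,b^m\delta)\min\big(1,b^{-(1-h)(m+j)}\big)\\
&\le C\tau\delta\,(1+j+\log1/\delta).
\end{align*}
Since $\Delta(0)=0$, taking $\delta=1$ and $\delta=\rho$ proves (a). Property (b) is Proposition \ref{p:decay}. Property (c) holds without removing anything, because $\rho^{h+2\ve}\ge\rho$.

Suppose now that $k<k_*$. We are in Case II, and $h'=h_{k+1}<1$. Choose $p\ge1$ with $h+\sigma(1+1/p)<1$, and let $\tau=\rho^p$. Choose $\zeta$ as in the definition of $\C_k$, depending only on the moduli $|c_m|$; take $\zeta=1$ if $k=0$. Let $\eta=\iota(t\zeta)$, with $t$ uniform in $[0,\tau]$. The sequence $c'_m=ic_m\re(\zeta z^m)$ belongs to $\C_{k+1}$. From $|e(x)-1-2\pi ix|\le C|x|^{1+1/p}$ and the choice of $p$, we get on $[0,1]$
\[|f_{\eta c}-f_c-2\pi tf_{c'}|\le C\tau^{1+1/p}=C\tau\rho .\]
Set $v_I=f_{c'}(u_I)$ and $D_I=2\pi tv_I$. Then (a) follows from \eqref{e:holder} for $f_{c'}$. Property (b) holds with $\kappa_0=1$, since $t$ is uniform. Property (c) is the first item of Lemma \ref{l:pieces} for $c'$, with $s=\rho^{h+2\ve}$ and the exponent $(h+\ve)/(h+2\ve)$. This proves the claim.

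Given $r$, choose $\rho$ such that $r\asymp\tau\rho^{h'-2\ve}$, and set $r_1=r\rho^{-\ve}$. Then
\[\rho\le Cr^{1/(p+1)}\qquad\text{and}\qquad r\le r_1\le C\rho^{h+1}.\]
Define $\tilde f=f_c+D_I$ on each piece $I$. By (a), $|\tilde f-f_{\eta c}|\le Cr\rho^\ve$. By (b), and because $h'-h=8\ve$,
\begin{equation}\label{e:gain}
|\E e(\xi(D_I-D_{I'}))|\le C\rho^{3\ve\kappa_0}\quad\text{if }|\xi|\ge1/r_1\text{ and }|v_I-v_{I'}|>\rho^{h+2\ve}.
\end{equation}

\emph{Step 2: the set $A$.} Remove the pieces specified in (c), and those specified in the first item of Lemma \ref{l:pieces} for $c$ and $s=\rho^h$. In each remaining piece $I$, let $A_I$ be the intersection of the two sets given by the second item for $s=r$ and $s=r_1$. Let $A=\bigcup A_I$. This set is not random, and $|A|\ge1-Cr^\kappa$.

Let $\nu_I$ be the image under $f_c$ of Lebesgue measure on $A_I$, and set $N=\rho^{2-h\alpha}r^{\alpha-1}$. Using $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$, we get
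\begin{equation}\label{e:piece}
\|\nu_I*K_r\|_2^2+\|\nu_I*\psi_r\|_2^2\le CN,\qquad\int_{|\xi|\le1/r_1}|\hat\nu_I|^2\le CN\rho^{\ve(1-\alpha)}.
\end{equation}
For the second bound, note that the integral is at most $4\|\nu_I*K_{r_1/10}\|_2^2$ by Plancherel's theorem.

\emph{Step 3: the $L^2$ estimate.} Let $F$ be $K_r$ or $\psi_r$. The measure $\tilde\nu$ is the sum of the $\nu_I$ translated by $D_I$, so
\[\|\tilde\nu*F\|_2^2=\sum_{I,I'}\int|\hat F(\xi)|^2\,\hat\nu_I(\xi)\overline{\hat\nu_{I'}(\xi)}\,e\big(-\xi(D_I-D_{I'})\big)\,d\xi .\]
Each term is the scalar product of two compactly supported functions. By (a), it vanishes for every value of $\eta$ unless $f_c(I)$ and $f_c(I')$ are within $C\rho^h$ of each other. By Step 2 there are at most $C\rho^{h\alpha-2}$ such pairs.

By (c), at most $C\rho^{h+\ve-2}$ pairs satisfy $|v_I-v_{I'}|\le\rho^{h+2\ve}$. Each of them contributes at most $CN$, for a total of at most $C\rho^\ve r^{\alpha-1}$.

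For each other pair, we take the expectation and split the integral at $|\xi|=1/r_1$. By \eqref{e:gain}, \eqref{e:piece} and the Cauchy--Schwarz inequality, the result is at most
\[CN\Big(\rho^{3\ve\kappa_0}+\rho^{\ve(1-\alpha)}\sup_{|\xi|\le1/r_1}|\hat F(\xi)|^2\Big).\]
The supremum is at most $1$ for $F=K_r$. It is at most $C\rho^{2\ve}$ for $F=\psi_r$, since $|\hat\psi_r(\xi)|\le Cr|\xi|$. Finally $\rho^{h\alpha-2}N=r^{\alpha-1}$, so the proposition holds with $\gamma=\ve\kappa_0/(p+1)$.
\end{proof}

\begin{prop}\label{p:full}
For each $k\le k_*$, every exponent in $[0,1)$ is admissible for $\C_k$.
\end{prop}

\begin{proof}
We argue by downward induction on $k$, so that Proposition \ref{p:shake} applies. Let $\alpha$ be admissible, and let $0<\alpha_2<\alpha_1=\alpha+\gamma(1-\alpha)$. Summing over the intervals $J$ of the $r$-grid, we have $\sum_J\tilde\nu(J)^2\le Cr\|\tilde\nu*K_r\|_2^2$. Remove from $A$ the preimages under $\tilde f$ of the $J$ with $\tilde\nu(J)>r^{\alpha_2}/5$. Since $|\tilde f-f_{\eta c}|\le r$ for small $r$, we obtain
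\[\E\,\Ex(f_{\eta c},r,\alpha_2)\le Cr^\kappa+5r^{-\alpha_2}\,\E\sum_J\tilde\nu(J)^2\le Cr^\kappa+Cr^{\alpha_1-\alpha_2}.\]
Replace $c$ by $\theta c$ and integrate over $\theta\in G$. The law of $\eta$ does not depend on $\theta$, so $\theta+\eta$ is Haar-distributed. The hypothesis of Lemma \ref{l:all} thus holds for $\alpha_2$, and all exponents below $\alpha+\gamma(1-\alpha)$ are admissible. Since $0$ is admissible and $\gamma$ does not depend on $\alpha$, the supremum of the admissible exponents is $1$.
\end{proof}

\subsection{Regularity for typical phases}\label{s:typical}

\begin{prop}\label{p:typical}
Let $b>1$ be any real number. For all $c\in\C_0$ and $r\in(0,1]$,
\[\int_G\|\nu_{f_{\theta c}}*\psi_r\|_1\,d\theta\le Cr^\kappa .\]
\end{prop}

\begin{proof}
All the measures below are supported in a fixed bounded interval, so $L^2$ norms control $L^1$ norms.

Suppose that $b$ is algebraic. By Proposition \ref{p:full}, we may apply Proposition \ref{p:shake} with $k=0$ and $\alpha=1-\gamma/2$. Together with \eqref{e:stable}, it gives
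\[\E\|\nu_{f_{\eta c}}*\psi_r\|_1\le Cr^\gamma+Cr^\kappa+C\,\E\|\tilde\nu*\psi_r\|_2\le Cr^\kappa+Cr^{\gamma/4}.\]
Replace $c$ by $\theta c$ and integrate, as before.

Suppose that $b$ is transcendental, so that the $\theta_m$ are independent and uniform. With $J_0$ the Bessel function,
\[\int_G|\hat\nu_{f_{\theta c}}(\xi)|^2\,d\theta=\int_0^1\!\!\int_0^1\prod_mJ_0\big(2\pi\xi a^m|e(b^mu)-e(b^mu')|\big)\,du\,du'.\]
Recall that $|J_0(x)|\le\min(1,|x|^{-1/2})$. Fix an integer $N>2/H$, and keep only the $N$ largest indices $m$ with $b^m|u-u'|\le\frac12$. For these, $a^m|e(b^mu)-e(b^mu')|\ge|u-u'|^H/C$. The product is thus at most $C\min(1,(|\xi||u-u'|^H)^{-N/2})$, and the double integral is at most $C\min(1,|\xi|^{-1/H})$. Since $1/H>1$ and $|\hat\psi_r(\xi)|\le C\min(1,r|\xi|)$, Plancherel's theorem gives the result.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:occupation}}\label{s:end}

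Dividing $T$ by $\lambda$ only affects the constants, so we assume $\lambda=1$. Let $c_m=a^me(\varphi_m)$, with $\varphi_m=0$ for $m<0$. Then $c\in\C_0$, and $W-f_c$ is Lipschitz on $\R$.

Let $Q$ be a cube of side $\ell\le1$, and let $\nu_Q$ be the image under $T$ of normalized Lebesgue measure on $Q$. Set $\Psi_s=K_s^{\otimes d}-K_{2s}^{\otimes d}$. This is a sum of $d$ tensor products, each with one factor $\psi_s$ and all other factors probability densities. We shall estimate $\|\nu_Q*\Psi_{t\ell^H}\|_1$ for small $t$.

Let $L$ be the largest integer with $e^LR(L)\le1/t$. Since $b$ has finite type,
\begin{equation}\label{e:L}
L\ge C^{-1}(\log1/t)^{1/A}.
\end{equation}
Fix $\ve>0$ such that $2\ve\le H_1-H$ and $2\ve\le\min(H,1-H)\log b$. Choose $\ell'=b^{-n}$, $n\in\Z$, such that the number $r$ defined by $t\ell^H=r\ell'^H$ satisfies $r\asymp e^{-\ve L}$. For $t$ small,
\[\ell/\ell'=(r/t)^{1/H}\ge r/t\ge R(L)\ge e^L,\qquad\text{hence}\qquad\ell'^{H_1-H}\le Cr^2 .\]

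Let $x$ be uniform in $Q$ and let $u$ be uniform in $[0,1]^d$, independently. The law of $x+\ell'u$ is within $C\ell'/\ell$ of that of $x$ in total variation. By \eqref{e:zoom} and the regularity of $g$,
\[T(x+\ell'u)=T(x)+\ell'^H\Big(\big(f_{\theta^iS^nc}(u_i)\big)_{i\le d}+O(r^2)\Big),\qquad\theta^i=\underline{b^nx_i}.\]
For fixed $x$, the coordinates of the main term are independent. Set $\Phi(\theta)=\frac12\|\nu_{f_{\theta S^nc}}*\psi_r\|_1$. The $d$-dimensional form of \eqref{e:stable} and the triangle inequality give
\[\|\nu_Q*\Psi_{t\ell^H}\|_1\le Ce^{-L}+Cr+2\sum_{i=1}^d\E\,\Phi\big(\underline{b^nx_i}\big).\]
By \eqref{e:stable} and \eqref{e:window}, $\Phi$ is within $Cr$ of an $L$-test, obtained by setting $\theta_m=0$ for $|m|>L$. The variable $b^nx_i$ is uniform in an interval of length $\ell/\ell'\ge R(L)$. Lemma \ref{l:equi} and Proposition \ref{p:typical} now bound the right-hand side by $Cr^\kappa$. By \eqref{e:L}, for all $t\in(0,1]$,
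\[\|\nu_Q*\Psi_{t\ell^H}\|_1\le C\exp\big(-(\log1/t)^\kappa\big).\]

Consider the telescoping identity
\[\nu_Q=\nu_Q*K^{\otimes d}_{s\ell^H}+\sum_{i\ge1}\nu_Q*\Psi_{2^{-i}s\ell^H},\qquad s\in(0,1].\]
The series converges in $L^1$, so $\nu_Q$ has a density $p_Q$. After decreasing $\kappa$, the sum of the series has norm at most $C\exp(-(\log1/s)^\kappa)$. Translation by $y$ changes the first term by at most $C|y|/(s\ell^H)$ in $L^1$. For $|y|\le t\ell^H$, we take $s=\sqrt t$ and decrease $\kappa$ once more. This gives the estimate of Theorem \ref{t:occupation}. \qed

\end{document}
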